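# Reduction of Hurwitz spaces without auxiliary covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Reduction Theorem of Bouw and Wewers. The theorem describes the reduction modulo $p$ of the Hurwitz space of four-point $G$-covers when a $p$-Sylow subgroup of $G$ has order $p$ and dihedral normalizer. Near a component on which it acts trivially, we write an element of order $p$ as $1+\pi\delta$. The local equation of the Hurwitz stack and its supersingular points can be read off from the vector field $\delta$. No auxiliary cover, formal patching or integral model of a modular curve is needed. We also recover the number of covers with good reduction.

## Introduction

Let $G$ be a finite group. The $G$-Galois covers of the projective line with four branch points and prescribed inertia classes are parameterized by a Hurwitz curve $H$ over the $\lambda$-line. If a prime $p$ divides $|G|$, some of these covers may become inseparable modulo $p$. One would like to know what then happens to $H$.

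Raynaud [Ra] analyzed the stable reduction of a single cover when $p$ divides $|G|$ exactly once. Bouw and Wewers [BW] applied his method to the whole family. Following Abramovich and Oort [AO], they completed $H$ to a proper arithmetic surface $\bar H$. They then determined its fiber at $p$, assuming that the normalizer of a $p$-Sylow subgroup is dihedral.

Their proof has four stages. First, Raynaud's auxiliary cover and vanishing cycle formula give the shape of a bad cover. Second, the dihedral case is translated into a moduli problem for generalized elliptic curves, to which the results of Katz and Mazur [KM] apply. Third, formal patching identifies the deformations of a bad cover with those of its dihedral auxiliary cover. Fourth, the monodromy action is computed in order to reach the coarse space. Wewers [We] later proved the vanishing cycle formula without the auxiliary cover, but he still uses that cover to lift. We know of no proof of the Reduction Theorem which avoids it.

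### Results

We prove the theorem with the same hypotheses and the same space $\bar H$ as in [BW, §3.1].

**Reduction Theorem.** *The space $\bar H$ is a normal scheme of dimension $2$, finite and flat over the $\lambda$-line. The good and bad parts of its special fiber are smooth projective curves. They meet transversally, and exactly at the supersingular points.*

The idea is that no deformation has to be constructed. The complete Hurwitz stack is a closure, so its complete local ring $R$ at a bad point has dimension $2$ by definition. It is therefore enough to generate the maximal ideal by two elements.

A tangent space computation gives six generators: $p$, one modulus $t$, and the parameters of four nodes. These nodes lie on a curve $E$ on which an element $\sigma$ of order $p$ acts trivially. We show that each of the four parameters cuts out the locus where $\sigma$ continues to act trivially along $E$. The reason is that a vector field on a curve of genus one which vanishes at one point is zero. So all four generate the same ideal $(\pi)$, and $\sigma=1+\pi\delta$. Expanding $\sigma^p=1$ gives
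$$p=u\,\pi^{p-1},\qquad \delta^p\equiv-u\,\delta \pmod \pi .$$
The first relation shows that $R$ is regular. The second shows that $u$ is the Hasse invariant.

Sections 1–3 contain the proof, and use no result of [BW] or [Ra]. Section 4 is a supplement. It derives the multiplicities of the bad components and the number of covers with good reduction, without the additional conditions on $G$ which [BW] imposes for these applications. We do not return to the global comparison of bad components with modular curves in [BW, §4.2].

Several ideas are borrowed. Section 2 reproves the "modular reduction" of [BW]. Its degree count is that of [We, §§1.3–1.4], which builds on Green–Matignon [GM] and Henrio [He]; we use vector fields in place of differential forms. The two relations above are those of a Tate–Oort group scheme [TO]. Such degenerations of $\mathbb Z/p$ are applied to covers in [Ra], [Ab] and [AR]. Rescaled vector fields also occur in Temkin's description [Te] of the closure of the modular curve $Y(p)$ in a moduli space of marked curves. What we add is the direct determination of $R$ in §§3.2–3.4.

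### Notation

A *stably marked curve* is a semistable curve with a divisor, étale over the base, which étale locally is a stable pointed curve [Kn]. Its *special points* are its nodes and marked points. Stacks are Deligne–Mumford stacks. We write $a\sim b$ if $a$ and $b$ differ by a unit factor.

For an odd prime $p$ put
$$r=\frac{p-1}{2},\qquad \Phi(T)=\sum_{j=0}^r\binom rj^2T^j\in\mathbb F_p[T].$$
The roots of $\Phi$ are simple, and they are the *supersingular* values of the Legendre parameter [Si, Theorem V.4.1]. All other values, including $0,1,\infty$, are called *ordinary*.

## 1. Complete Hurwitz spaces

In this section we set up the space $\bar H$. It is convenient to forget the map to the line at first, and to recover it afterwards as a quotient.

### 1.1 Definitions

Let $\mathbf C=(C_1,\dots,C_4)$ be nontrivial conjugacy classes of $G$, with elements of orders $m_1,\dots,m_4$. We assume the following throughout.

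**Condition 1.1.1.** The prime $p$ is odd, divides $|G|$ exactly once, and divides no $m_i$. The normalizer of a $p$-Sylow subgroup $P$ is dihedral.

Thus an element normalizing $P$ either centralizes it or is an involution which inverts it.

Let $\Lambda$ be the local ring, at a prime above $p$, of the field of rationality of the $C_i$. Let $\mathbb F_q$ be its residue field. Since $p\nmid m_i$, the prime $p$ is a uniformizer of $\Lambda$.

Let $\mathcal H$ be the stack over $\Lambda$ of tame $G$-covers $Y\to X$ of type $\mathbf C$, where $X$ has genus zero and the four branch points are ordered. It is étale over $\mathcal M_{0,4}=\mathbb P^1-\{0,1,\infty\}$. In characteristic zero it is also proper over $\mathcal M_{0,4}$; see [BR].

Let $D_i\subset Y$ be the reduced fiber over the $i$th branch point. Let $\mathcal M$ be the stack of all stably marked curves $(Y,D_1\sqcup\dots\sqcup D_4)$ with the same genus and degrees, together with a faithful $G$-action preserving each $D_i$. Automorphism schemes of stably marked curves are finite and unramified. Hence forgetting the action is a finite unramified morphism, and $\mathcal M$ is proper over $\Lambda$.

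The map $\mathcal H\to\mathcal M$ is a monomorphism. Let $\bar{\mathcal H}$ be the reduced closure of its image. It is proper and flat over $\Lambda$, of pure relative dimension one. Its coarse moduli space $\bar H$ is a proper algebraic space over $\Lambda$ [KeM].

In [BW] the closure is taken in a different stack $\mathcal S$. An object of $\mathcal S$ carries in addition a $G$-invariant map from $Y$ to a stable four-pointed curve of genus zero, sending $D_i$ to the $i$th point. The two closures agree, by Proposition 1.2.3 and Theorem 3.1.2 (i) below.

Let $Y$ be a geometric point of $\bar{\mathcal H}$ of characteristic $p$. After enlarging its field of definition, it has a *lift*. By this we mean an object $Y_{\mathcal O}$ with special fiber $Y$ and generic fiber in $\mathcal H$, over a complete discrete valuation ring $\mathcal O$ of mixed characteristic. We shall often use the following fact:

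(F) *A point of the generic fiber with nontrivial stabilizer specializes to a marked point of $Y$.*

### 1.2 Quotients

Let $A$ be a complete Noetherian local ring with algebraically closed residue field $k$. At a closed point, a semistable $A$-curve has complete local ring
$$B=A[[x]]\qquad\text{or}\qquad B=A[[x,y]]/(xy-a).$$
We call $a$ the *parameter* of the node. The ideal $(a)$ and the pair of ideals $(x),(y)$ do not depend on the coordinates [Ko, §2].

Suppose that $a$ is not a zero divisor. Then an $A$-automorphism of $B$ sends $(x,y)$ to $(\epsilon x,\epsilon^{-1}y)$ or to $(\epsilon y,\epsilon^{-1}x)$, with $\epsilon\in B^\times$. In the second case it is called an *inversion*.

**Lemma 1.2.1.** *On a geometric point $Y$ of $\bar{\mathcal H}$ of characteristic $p$, the group $G$ acts without inversions.*

*Proof.* On a lift, the fixed scheme of an inversion is defined by the single equation $x=\epsilon y$. It has dimension one and contains neither branch of the special fiber. So it meets the generic fiber, contrary to (F). ∎

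The next lemma is standard.

**Lemma 1.2.2.** *Suppose that $A$ is normal and $a\ne0$. Let $I$ be a group of $A$-automorphisms of $B$, of finite order $e$ and without inversions. Put $Nb=\prod_{g\in I}g(b)$. Then*
$$B^I=A[[Nx]],\qquad\text{respectively}\qquad B^I=A[[Nx,Ny]]/(Nx\cdot Ny-a^e).$$

*Proof.* Regard the right-hand side as an abstract ring $B_0$. It is a normal domain of the same dimension as $B$, and it maps to $B^I$. Modulo $\mathfrak m_A$ we have $Nx\sim x^e$ and $Ny\sim y^e$. So $B_0\to B$ is finite, and therefore injective. Its fiber at the generic point of the $x$-branch is $k((x))/k((Nx))$, of degree $e$. The generic degree is thus at most $e=[B:B^I]$, and $B_0=B^I$ by normality. ∎

**Proposition 1.2.3.** *If $\bar{\mathcal H}$ is normal, it is isomorphic to the closure of $\mathcal H$ in $\mathcal S$. In particular, the cross-ratio of the branch points extends to a morphism $\lambda:\bar{\mathcal H}\to\mathbb P^1_\Lambda$.*

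*Proof.* Take the quotient of the universal curve by $G$; this commutes with flat base change. By the two lemmas, the quotient is a semistable curve of genus zero with four disjoint smooth sections $D_i/G$ near every closed point of characteristic $p$. By properness it is so everywhere.

Contracting unstable components [Kn] now gives a map $\bar{\mathcal H}\to\mathcal S$ over $\mathcal M$ which extends $\mathcal H\to\mathcal S$. It is a closed immersion, because $\mathcal S\to\mathcal M$ is representable and separated. Its source is reduced, and $\mathcal H$ is dense in it. ∎

By Lemma 1.2.2, this quotient pulls back to $Y_{\mathcal O}/G$ on every lift.

## 2. The shape of a bad cover

In this section we fix a lift $Y_{\mathcal O}$ and determine the special fiber $f:Y\to X$ of $Y_{\mathcal O}\to Y_{\mathcal O}/G$.

By §1.2, the curve $X$ is a tree of projective lines with four marked points. The nodes of $Y$ are the points above the nodes of $X$, and the components of $Y$ are smooth.

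Let $Z$ be a component of $Y$ above the component $V$ of $X$. We write $G_Z$ for its stabilizer, $I_Z$ for the subgroup acting trivially on it, and $\bar G_Z=G_Z/I_Z$. The sets of special points on $Z$ and $V$ are $S_Z$ and $S_V$. We call $Z$ and $V$ *inseparable* if $I_Z\neq1$.

### 2.1 Stabilizers

**Lemma 2.1.1.** *Let $\xi\in Z$ be a closed point, with stabilizer $G_\xi$.*

(a) *The kernel of the action of $G_\xi$ on $T_\xi Z$ has order $1$ or $p$. In particular, so does $I_Z$.*

(b) *If $\xi\in D_i$, then $|G_\xi|=m_i$, and hence $I_Z=1$.*

(c) *If $\xi\notin S_Z$, then $G_\xi=I_Z$. The map $Z/\bar G_Z\to V$ is purely inseparable of degree $|I_Z|$.*

*Proof.* (a) An element of the kernel acts trivially on $T_\xi Y$, since at a node the two tangent characters are inverse to each other. If its order is prime to $p$, averaging gives invariant generators of the complete local ring of $Y_{\mathcal O}$. The element is then trivial.

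(b) The group $G_\xi$ fixes the unique marked section through $\xi$.

(c) Let $1\ne g\in G_\xi$. The nonunit $g(x)-x\in\mathcal O[[x]]$ has no zero on the generic fiber, by (F). By Weierstrass preparation it is a unit times an element of $\mathfrak m_{\mathcal O}$, so $g\in I_Z$. The map $Z/\bar G_Z\to V$ is bijective, and it has local degree $|I_Z|$ by Lemma 1.2.2. ∎

If $\bar G_Z$ acts tamely on $Z$, stability and the Riemann–Hurwitz formula give
$$0<2g(Z)-2+|S_Z|=|\bar G_Z|\,(|S_V|-2).\tag{1}$$
This applies in particular when $Z$ is inseparable.

Now let $\xi$ be a *wild* node, that is, one with $|G_\xi|=pn$. Let $\sigma$ generate the unique subgroup of order $p$ of $G_\xi$. Let $x$ be the coordinate on $Z$ and $y$ the coordinate on the other branch $Z'$, with $xy=a$.

By (F), the function $\phi=\sigma(x)/x-1$ has no zero on the annulus $|a|<|x|<1$. Hence one term of its Laurent series dominates. So there are a constant $c$ and an integer $h$ with
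$$\frac{\sigma(x)}x-1\sim c\,x^{-h},\qquad \frac{\sigma(y)}y-1=\frac{-\phi}{1+\phi}\sim ca^{-h}\,y^{h}.\tag{2}$$
The valuations of $c$ and $ca^{-h}$ are the multiplicities of $Z$ and $Z'$ in the fixed scheme of $\langle\sigma\rangle$. Thus
$$\nu(V,b):=h/n$$
depends only on $V$ and $b=f(\xi)$. It changes sign when $V$ is replaced by the other component through $b$.

**Lemma 2.1.2.** *Suppose that $I_{Z'}=1$. Then $Z$ is inseparable, and $h>0$ is the conductor of $\sigma$ on $Z'$. Either $\nu(V,b)\ge1$, or $h=1$ and $G_\xi$ is dihedral of order $2p$, in which case $\nu(V,b)=1/2$.*

*Proof.* Here $ca^{-h}$ is a unit, so $\phi\sim y^h$. Since $\phi(\xi)=0$ we have $h>0$. Hence $c$ is not a unit, and (2) gives the first assertion.

Write $G_\xi=\langle\sigma\rangle\rtimes\langle\tau\rangle$. The element $\tau$ acts on $T_\xi Z'$ by a primitive $n$th root of unity $\zeta$. Conjugation by $\tau$ multiplies the leading coefficient of $\sigma(y)-y$ on $Z'$ by $\zeta^{\pm h}$. If $\tau$ centralizes $\sigma$, then $n\mid h$. Otherwise $\tau$ is an involution inverting $\sigma$, so $n=2$ and $h$ is odd. ∎

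We call $Y$ *bad* if it has an inseparable component. By the two lemmas, this holds if and only if some element of order $p$ has a fixed point on $Y$. It is therefore a closed condition on $\bar{\mathcal H}$.

If $Y$ is not bad, all stabilizers are tame and $f$ is an admissible cover. So our terminology agrees with [BW]. In this case $X$ is stable by (1); we call $Y$ *admissible* and put $X_0=X$.

### 2.2 Vector fields

Let $Z$ be inseparable, with $I_Z=\langle\sigma\rangle$. In the local ring of $Y_{\mathcal O}$ at the generic point of $Z$, the image of $\sigma-1$ generates an ideal $(c_Z)$ with $0\neq c_Z\in\mathfrak m_{\mathcal O}$. The reduction of $(\sigma-1)/c_Z$ is a nonzero derivation of the function field of $Z$, that is, a rational vector field $\delta_Z$.

By the proof of Lemma 2.1.1 (c), $\delta_Z$ has no zero or pole outside $S_Z$. All points of $S_Z$ are wild nodes, and by (2) the order of $\delta_Z$ at such a node is $1-h$. These orders add up to $2-2g(Z)$. A point $b\in S_V$ has $|\bar G_Z|/n$ preimages in $Z$, so comparison with (1) gives
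$$\sum_{b\in S_V}\bigl(1-\nu(V,b)\bigr)=2.\tag{3}$$

**Proposition 2.2.1.** *Suppose that $Y$ is bad. Let $X_0$ be the union of the inseparable components of $X$.*

(a) *The curve $X$ consists of $X_0$ and four irreducible tails. Each tail contains one marked point and meets the rest of $X$ in one point of $X_0$. With these four points, $X_0$ is a stable curve.*

(b) *At a node of $Y$ above one of these points (a* tail node*), $h=1$ and the stabilizer is dihedral of order $2p$.*

(c) *Let $Z$ lie above $X_0$. Then $\delta_Z$ has simple zeros at the points above the node of $X_0$, if there is one (the* middle nodes*). It has no other zero or pole.*

*Proof.* Let $U$ be any connected component of $X_0$. For a point $b$ where $U$ meets the rest of $X$, let $T_b$ be the subtree attached at $b$. Let $\nu_b$ be the value of $\nu$ on the side of $U$. Sum (3) over the components of $U$. Each interior node contributes $2$, so
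$$\sum_b(1-\nu_b)=2.\tag{4}$$
By Lemma 2.1.2, at least four points $b$ have $\nu_b=1/2$.

*Step 1. If $T_b$ has no inseparable component and at most one marked point, then it is irreducible. If moreover it has no marked point, then $\nu_b>1$.*

All nodes of $T_b$ other than $b$ are tame, by Lemma 2.1.2. If $T_b$ were reducible, an end component not containing $b$ would violate (1). If $T_b$ is irreducible and unmarked, then a component $Z$ above it satisfies
$$0<2g(Z)-2+|S_Z|=|G_Z|\Bigl(\frac{p-1}{p}\,\nu_b-1\Bigr).$$

*Step 2. If $\nu_b\le1$, then $T_b$ contains a marked point.*

Take a counterexample $(U,b)$ with $T_b$ minimal. By Step 1, $T_b$ contains another connected component $U'$ of $X_0$. At least four subtrees attached to $U'$ have $\nu=1/2$, and at least three of them lie strictly inside $T_b$. This contradicts minimality.

*Step 3.* There are only four marked points. So exactly four points $b$ have $\nu_b\le1$. These have $\nu_b=1/2$, and each of their subtrees contains one marked point. By (4) there is no further $b$.

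This holds for every $U$. A subtree $T_b$ containing another $U'$ would therefore contain three marked points. Hence $U=X_0$, and the $T_b$ are irreducible by Step 1. Stability of $X_0$ follows from (1). This proves (a) and (b).

At a node of $X_0$, equation (3) gives $\nu=0$. So $h=0$ at the middle nodes, and (c) follows. ∎

## 3. The Reduction Theorem

We first state the theorem and a local version of it, and deduce the former from the latter. The local version is proved in §§3.2–3.4.

### 3.1 Statement of the results

Let $\bar H^{\rm bad}\subset\bar H$ be the reduced closed subspace of bad points. Let $\bar H^{\rm good}$ be the closure of $(\bar H-\bar H^{\rm bad})\otimes\mathbb F_q$. A bad point is *supersingular* if its $\lambda$-value is.

**Theorem 3.1.1** (Bouw–Wewers). *Assume Condition 1.1.1.*

(i) *The space $\bar H$ is a normal scheme of dimension $2$, and $\lambda:\bar H\to\mathbb P^1_\Lambda$ is finite and flat.*

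(ii) *The subspaces $\bar H^{\rm bad}$ and $\bar H^{\rm good}$ are smooth projective curves over $\mathbb F_q$. They meet exactly at the supersingular points, and there they meet transversally.*

From now on $k=\bar{\mathbb F}_p$ and $Y$ is a $k$-point of $\bar{\mathcal H}$. Let $(R,\mathfrak m)$ be the complete strict local ring at $Y$, and $Y_R$ the universal curve. The ring $R$ is reduced, flat over $W(k)$ and of dimension $2$. The generic fibers of $Y_R$ are smooth, so the parameters of its nodes are not zero divisors.

Once $\lambda$ is defined, $w$ denotes a coordinate on $\mathbb P^1_{W(k)}$ which vanishes at $\lambda(Y)$. If $X_0$ is singular we take $w=\lambda$, $\lambda-1$ or $1/\lambda$, and we let $e$ be the order of the stabilizer of a point of $Y$ above the node of $X_0$.

**Theorem 3.1.2.**

(i) *The ring $R$ is regular. Hence $\bar{\mathcal H}$ is regular, and Proposition 1.2.3 applies.*

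(ii) *If $Y$ is admissible, then $R=W(k)[[t]]$. Here $w=t$ if $X_0$ is smooth, and $w\sim t^e$ otherwise.*

(iii) *If $Y$ is bad, then $\mathfrak m=(t,\pi)$, the bad locus is $\pi=0$, and $p=u\pi^{p-1}$ with $u\in R$. Here $w\equiv t^p \pmod\pi$ if $X_0$ is smooth, and $w\sim t^e$ otherwise.*

(iv) *In* (iii)*, $u$ is a unit if $Y$ is ordinary, and $\mathfrak m=(u,\pi)$ if $Y$ is supersingular.*

To pass to the coarse space we need only one fact about automorphisms.

**Lemma 3.1.3.** *If $Y$ is bad, its automorphism group in $\bar{\mathcal H}$ has order prime to $p$.*

*Proof.* Let $\alpha$ be an automorphism with $\alpha^p=1$. It commutes with $G$ and preserves each $D_i$. By Proposition 2.2.1 (a), it preserves every $G$-orbit of components and of special points.

Every $G_Z$ has order divisible by $p$, so each orbit of components has cardinality prime to $p$. Hence $\alpha$ stabilizes one component in each orbit, and therefore all components.

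On $Z/\bar G_Z\cong\mathbb P^1$ the map $\alpha$ fixes at least two points, so it is the identity. Thus $\alpha|_Z$ is a central element of $\bar G_Z$. If $Z$ is inseparable, this group has order prime to $p$. Otherwise it contains a dihedral group of order $2p$, so its $p$-Sylow subgroups are not central. In both cases $\alpha|_Z=1$. ∎

*Proof of Theorem 3.1.1.* The complete strict local ring of $\bar H$ at $Y$ is $R^\Gamma$, where $\Gamma$ is the image of $\operatorname{Aut}(Y)$ in $\operatorname{Aut}(R)$. This ring is normal of dimension $2$.

By Theorem 3.1.2 (ii) and (iii), $\lambda$ is nonconstant on every component of the special fiber. Being proper, $\lambda$ is then finite, so $\bar H$ is a projective scheme. A normal surface is Cohen–Macaulay and $\mathbb P^1_\Lambda$ is regular, so $\lambda$ is flat. This proves (i).

At an admissible point $R^\Gamma=W(k)[[Nt]]$ by Lemma 1.2.2, so $\bar H$ is smooth over $\Lambda$.

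At a bad point, the bad and good loci in $\operatorname{Spec}R$ are $\pi=0$ and $u=0$. The second is empty unless $Y$ is supersingular. Taking $\Gamma$-invariants is exact, by Lemma 3.1.3. So the complete local ring of $\bar H^{\rm bad}$ is $(R/\pi)^\Gamma$, and at a supersingular point that of $\bar H^{\rm good}$ is $(R/u)^\Gamma$. Each is the ring of invariants of a finite group acting on a power series ring in one variable over $k$, and so is again such a ring. Hence both curves are smooth.

At a supersingular point, their union has complete local ring
$$(R/u\pi)^\Gamma=(R/\pi\times_kR/u)^\Gamma=(R/\pi)^\Gamma\times_k(R/u)^\Gamma .$$
This is an ordinary double point. ∎

### 3.2 The tangent space

Let $\mathfrak n\subset R$ be the ideal generated by $p$ and the parameters of all nodes. Over $R/\mathfrak n$, the curve $Y_R$ is glued from smooth deformations $\mathcal Z$ of the stable pointed curves $(Z,S_Z)$. Such curves have no infinitesimal automorphisms, so $I_Z$ acts trivially on $\mathcal Z$.

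Suppose that $X_0$ is smooth and $Z$ lies above it. The tame quotient $\mathcal Z/\bar G_Z$ is then a projective line with four ordered sections $0,1,\infty,\mu$. Let $\mu_0\in k$ be the residue of $\mu\in R/\mathfrak n$.

**Lemma 3.2.1.** *If $X_0$ is singular, then $\mathfrak m=\mathfrak n$. If $X_0$ is smooth, then $\mathfrak m/\mathfrak n$ is generated by $\mu-\mu_0$.*

*Proof.* Consider a tangent vector $R/\mathfrak n\to k[\varepsilon]$, which in the second case kills $\mu-\mu_0$. We must show that it is zero. The stack $\bar{\mathcal H}$ is unramified over the stack of marked curves. So it suffices to show that each $(Z,S_Z)$ is deformed trivially.

Put $\mathcal T=T_Z(-S_Z)$. Let $\mathcal L$ be the line bundle of invariant sections of $\mathcal T$ on $Z/\bar G_Z=\mathbb P^1$. Since $H^0(Z,\mathcal T)=0$, the two spectral sequences of equivariant cohomology give an exact sequence (see [BM, §3])
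$$0\to H^1(\mathbb P^1,\mathcal L)\to H^1(Z,\mathcal T)^{\bar G_Z}\to\bigoplus_{\xi\in S_Z/\bar G_Z}H^1(G_\xi/I_Z,\hat{\mathcal T}_\xi).$$
The class of our deformation lies in the middle term.

If $Z$ lies above $X_0$, the action is tame. The last term is then zero, $\mathcal L=T_{\mathbb P^1}(-S_Z/\bar G_Z)$, and the class is that of the deformation of the pointed quotient. This quotient has three special points, or four with constant cross-ratio. So the class is zero.

Now let $Z$ lie above a tail. We show that both outer terms vanish. Let $\xi$ be a tail node, with dihedral stabilizer $\langle\sigma,\tau\rangle$. The conductor is $1$, so Artin–Schreier theory gives a formal function $z$ with a simple pole at $\xi$ and $\sigma z=z+1$. Replacing $z$ by $(z-\tau z)/2$, we also have $\tau z=-z$. As a $G_\xi$-module,
$$\hat{\mathcal T}_\xi=M_0\oplus M_1,\qquad M_0=(k+kz)\,\partial_z,\qquad M_1=z^{-1}k[[z^{-1}]]\,\partial_z .$$

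The elements $(z+j)^{-1}\partial_z$, for $j\in\mathbb F_p$, form a basis of $M_1$ over $k[[z^{-1}]]^\sigma$, by a Vandermonde determinant. They are permuted freely by $\sigma$, so $H^1(G_\xi,M_1)=0$.

The module $M_0$ is a nonsplit extension of the trivial module $k$ by $k\partial_z$. Its class spans $H^1(G_\xi,k\partial_z)$, which has dimension at most one. Also $H^1(G_\xi,k)=\operatorname{Hom}(G_\xi,k)=0$. The long exact sequence gives $H^1(G_\xi,M_0)=0$.

Finally, $s=(z^p-z)^2$ has a simple pole on the quotient. The vector field $\partial_s$ has a double zero there, and $\partial_s=-\tfrac12(z^p-z)^{-1}\partial_z$ lies in $\hat{\mathcal T}_\xi$. Put the marked point at $0$ and the node at $\infty$. Then $\mathcal L\supset T_{\mathbb P^1}(-[0]-2[\infty])$. So $\deg\mathcal L\ge-1$ and $H^1(\mathbb P^1,\mathcal L)=0$. ∎

### 3.3 The equation $p=u\pi^{p-1}$

Let $Y$ be bad, and let $E$ be a connected component of $f^{-1}(X_0)$. The stabilizer of a node has only one subgroup of order $p$. So all components of $E$ have the same inertia group $P=\langle\sigma\rangle$.

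Let $E^\circ$ be the complement in $E$ of the nodes of $Y$. It is an affine open subset of $Y$. For every Artinian quotient $R'$ of $R$, it defines a $\sigma$-stable open subscheme $E^\circ_{R'}$ of $Y_{R'}$.

At a node $\xi$ on $E$, with coordinate $x$ on a branch of $E$, write
$$\phi=\frac{\sigma(x)}{x}-1=\sum_{l\ge0}a_lx^l+\sum_{l\ge1}b_ly^l,\qquad a_l,b_l\in R.$$
Suppose that $\xi$ is a tail node, with parameter $\pi_\xi$. Then $b_1$ is a unit, because $h=1$. In the punctured formal neighborhood $\operatorname{Spec}R'((x))$ of $\xi$ in $E^\circ_{R'}$ we have $y=\pi_\xi/x$, so
$$\sigma(x)-x=\sum_{l\ge0}a_lx^{l+1}\;+\;b_1\pi_\xi\;+\;\sum_{l\ge2}b_l\,\pi_\xi^{\,l}\,x^{1-l}.\tag{5}$$

The following lemma is the main step.

**Lemma 3.3.1.** *Let $\xi$ be any tail node on $E$. Then $\sigma$ acts trivially on $E^\circ_{R'}$ if and only if $\pi_\xi=0$ in $R'$.*

*Proof.* If $\sigma$ acts trivially, the constant term of (5) vanishes, so $\pi_\xi=0$.

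We prove the converse by induction on the length of $R'$. The case $R'=k$ is clear. Otherwise choose $0\neq\varepsilon\in R'$ with $\mathfrak m\varepsilon=0$. By induction $\sigma$ is trivial modulo $\varepsilon$. So $\sigma=1+\varepsilon\theta$ for a vector field $\theta$ on $E^\circ$. We examine $\theta$ at the missing points.

Let $\eta$ be a tail node on $E$. By the first part, $\pi_\eta\in(\varepsilon)$, so $\pi_\eta^2=0$. Now (5) shows that $\theta$ is regular at $\eta$. It also shows that $\theta$ vanishes at $\xi$.

At a middle node, $\phi$ vanishes modulo $\varepsilon$ on both punctured branches. Hence all $a_l$ and $b_l$ lie in $(\varepsilon)$, and $\phi=\varepsilon\psi$ with $\psi\in k[[x,y]]/(xy)$. On the two branches, $\theta$ equals $\psi\,x\partial_x$ and $-\psi\,y\partial_y$.

By Proposition 2.2.1 (c), on each component $Z$ of $E$ the function $\theta/\delta_Z$ is therefore regular, hence constant. It is zero on the component through $\xi$. At a middle node, it is zero on one branch if and only if $\psi(0,0)=0$, and then it is zero on the other branch too. Since $E$ is connected, $\theta=0$. ∎

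By Krull's intersection theorem, the $\pi_\xi$ all generate the same ideal $(\pi)$. Every tail node of $Y$ is $G$-conjugate to one on $E$, so its parameter also generates $(\pi)$.

Let
$$A=\varprojlim_j\,\Gamma(E^\circ_{R/\mathfrak m^j},\mathcal O).$$
This ring is Noetherian, $\mathfrak m$-adically complete and flat over $R$. By the lemma, $(\sigma-1)A\subset\pi A$. Hence
$$\sigma=1+\pi\delta$$
for a unique $R$-linear operator $\delta$ on $A$, and $\delta$ is a derivation modulo $\pi$.

The operator $\delta$ is nonzero modulo $\mathfrak m$. Otherwise the lemma would give $\pi\in\pi\mathfrak m$, that is, $\pi=0$. Specializing to a lift shows that on each component $Z$ of $E$, the reduction of $\delta$ is a constant multiple of $\delta_Z$.

**Proposition 3.3.2.** *There is an element $u\in R$ with $p=u\pi^{p-1}$ and $\delta^p\equiv-u\delta\pmod\pi$.*

*Proof.* Expand $(1+\pi\delta)^p=1$ and divide by $\pi$. This gives
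$$p\,\bigl(\delta+\pi\,Q(\delta)\bigr)=-\pi^{p-1}\delta^p$$
for a polynomial $Q$ over $R$. Apply this to an element $g\in A$ with $\delta g\notin\mathfrak mA$. Localize at a prime above $\mathfrak m$ at which $\delta g$ is a unit. In this local ring, $\pi^{p-1}$ divides $p$. By faithful flatness the same holds in $R$. Cancelling $\pi^{p-1}$ gives the congruence. ∎

### 3.4 Proof of Theorem 3.1.2

If $X_0$ is smooth, let $t\in R$ lift $\mu-\mu_0$. Otherwise let $t$ be the parameter of a node above the node of $X_0$; these nodes form one $G$-orbit.

By §§3.2 and 3.3, $\mathfrak m=(t,p)$ if $Y$ is admissible, and $\mathfrak m=(t,\pi)$ if $Y$ is bad. Since $\dim R=2$, the ring $R$ is regular. Every point of $\bar{\mathcal H}$ specializes to a $k$-point, so (i) follows.

If $X_0$ is singular, then $w$ is a parameter of its node, and $w\sim t^e$ by Lemma 1.2.2. If $Y$ is admissible and $X_0$ is smooth, then $\mu\equiv\lambda \pmod p$, and we may take $t=w$. This proves (ii).

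Now let $Y$ be bad. Where $\pi=0$, the tail nodes persist and $\sigma$ has fixed points, so the fibers are bad. Where $\pi\ne0$, a fiber has at most one orbit of nodes, so it is not bad, by Proposition 2.2.1.

Suppose that $X_0$ is singular. On some component of $E$, the reduction of $\delta$ is nonzero. It has a simple zero at a middle node, say $\delta=(cx+\cdots)\partial_x$ with $c\ne0$. Then $\delta^p=(c^px+\cdots)\partial_x\neq0$. So $u$ is a unit, which proves (iii) and (iv) in this case.

Suppose that $X_0$ is smooth. Then $\mathfrak n=(\pi)$, and $E$ deforms to a smooth curve $\mathcal E$ over $R/\pi=k[[t]]$. Let $z$ be the coordinate on $\mathcal E/\bar G_E$ in which the four sections are $0,1,\infty,\mu$.

Apply Lemma 2.1.1 (c) to the geometric generic point of $\operatorname{Spec}R/\pi$, with a lift dominating $R_{(\pi)}$. The map from the $z$-line to the corresponding component of $Y_R/G$ is purely inseparable of degree $p$ and respects $0,1,\infty$. So it is $z\mapsto z^p$. Hence $\lambda\equiv\mu^p$ and $w\equiv t^p$ modulo $\pi$. This proves (iii).

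Modulo $\pi^2$, the series (5) has no polar part. So $\delta \bmod \pi$ extends across the tail nodes to a vector field on $\mathcal E$. It vanishes nowhere, since its reduction is a nonzero multiple of $\delta_E$.

The map $z:\mathcal E\to\mathbb P^1$ is ramified of order $2$ over the four sections and étale elsewhere. Put $v=\delta(z)$. Comparing divisors gives
$$v^2=c\,z(z-1)(z-\mu),\qquad c\in k[[t]]^\times,\qquad \delta=v\,\partial_z.\tag{6}$$

In characteristic $p$, a derivation $\partial$ and a function $v$ satisfy Deligne's identity [Ka, §5]:
$$(v\partial)^p=v^p\partial^p-v\,\partial^{p-1}(v^{p-1})\,\partial .$$
Here $\partial_z^p=0$. By (6), $v^{p-1}$ is a polynomial in $z$ of degree $3r<2p-1$. So $-\partial_z^{p-1}(v^{p-1})$ is its coefficient of $z^{p-1}$, which is $(-c)^r\Phi(\mu)$. Proposition 3.3.2 now gives
$$u\equiv-(-c)^r\,\Phi(\mu)\pmod\pi .$$

We have $\Phi(\lambda(Y))=\Phi(\mu_0)^p$, and the roots of $\Phi$ are simple. So $u$ is a unit if $Y$ is ordinary, and a uniformizer of $R/\pi$ if $Y$ is supersingular. This proves (iv), and completes the proof of the Reduction Theorem. ∎

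## 4. Applications to good reduction

In this section we deduce the numerical results of [BW, §4.2] from the local equations. Only Condition 1.1.1 is assumed.

### 4.1 Multiplicities and ramification

**Proposition 4.1.1.** *Each component of $\bar H^{\rm bad}$ has multiplicity $p-1$ or $(p-1)/2$ in $\bar H\otimes\mathbb F_q$.*

*Proof.* Choose a point of the component at which $X_0$ is smooth. The group $\Gamma$ fixes $w$, and $w\equiv t^p$, so $\Gamma$ acts trivially on $R/\pi$. It is thus a tame inertia group. It acts faithfully on $\pi R/\pi^2R$, and the multiplicity is $(p-1)/|\Gamma|$.

An element $\gamma\in\Gamma$ lifts to a semilinear automorphism of $Y_R$ commuting with $G$. The group $N_G(P)$ permutes the components with inertia group $P$ transitively. After composing with one of its elements, we get an automorphism which stabilizes $E$ and conjugates $\sigma$ to $\sigma^{\pm1}$. This automorphism fixes $z$, so by (6) it sends $\delta$ to $\pm\delta$ modulo $\pi$. From $\sigma=1+\pi\delta$ we get $\gamma(\pi)\equiv\pm\pi\pmod{\pi^2}$. Hence $|\Gamma|\le2$. ∎

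**Proposition 4.1.2.** *At a supersingular point, $w$ has order $p-1$ in $R/u=k[[\pi]]$.*

*Proof.* At a bad point write $R=W(k)[[t,\pi]]/(F)$. The Jacobian $J=\partial(F,w)/\partial(t,\pi)$ generates the Fitting ideal of $\Omega_{\bar{\mathcal H}/\mathbb P^1}$. So its order along a bad component can be computed at any point of that component. By §1.1 and Theorem 3.1.2 (ii), $J$ vanishes only on the bad locus and over $\lambda=0,1,\infty$.

Each bad component contains a point over $\infty$. There $u$ is a unit, and after rescaling $\pi$ we may assume $u=1$. Also $w=\epsilon t^e$, with $\epsilon$ a unit and $e\sim p$. Thus
$$J\sim\pi^{p-2}\,t^{e-1}\,(e\epsilon+t\,\partial_t\epsilon).$$
The last factor is not divisible by $t$, so it is a unit times a power of $\pi$. Setting $t=0$ shows that this power is $\pi^{p-1}$. Hence $J$ has order $2p-3$ along every bad component.

At a supersingular point, use the parameters $u,\pi$ and $F=p-u\pi^{p-1}$. We obtain
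$$\pi^{2p-3}\sim J\sim\pi^{p-2}\bigl(\pi\,\partial_\pi w-(p-1)\,u\,\partial_uw\bigr).$$
So $\pi\,dw/d\pi$ has order $p-1$ in $k[[\pi]]$. Since $w$ has no constant term, it has order $p-1$ as well. ∎

### 4.2 Counting covers

Let $d$ be the number of tuples $(g_1,\dots,g_4)\in C_1\times\dots\times C_4$ which generate $G$ and have product $1$, up to simultaneous conjugation. Let $d^{\rm bad}$ be the number of those for which $p$ divides the order of $g_3g_4$.

We use the classical description of the Hurwitz space in characteristic zero (see [BR]). These classes of tuples index the sheets of $\bar H$ over the $\lambda$-line. As $\lambda\to\infty$ on a given sheet, the cover acquires nodes whose stabilizers are conjugate to $\langle g_3g_4\rangle$.

**Theorem 4.2.1.** *Let $\lambda_0$ lie in a complete discrete valuation ring dominating $\Lambda$, with residue $\bar\lambda_0\ne0,1$. Consider the $d$ geometric covers of type $\mathbf C$ branched at $0,1,\infty,\lambda_0$. The number of those with good reduction is*
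$$d-d^{\rm bad}\quad\text{if }\bar\lambda_0\text{ is ordinary},\qquad d-\frac{p+1}{p}\,d^{\rm bad}\quad\text{if }\bar\lambda_0\text{ is supersingular}.$$

*Proof.* The map $\lambda:\bar H\to\mathbb P^1_\Lambda$ is finite and flat. So the number of covers with bad reduction is the sum of its local degrees at the bad points above $\bar\lambda_0$.

Let $d'$ be the degree over $\mathbb P^1$ of the bad part of the special fiber, counted with multiplicities. Above an ordinary value the good and bad parts are disjoint, so the sum is $d'$.

At a supersingular point, the bad and good parts of the divisor of $p$ in $\operatorname{Spec}R$ have degrees $(p-1)p$ and $p-1$ over $k[[w]]$. This follows from Theorem 3.1.2 and Proposition 4.1.2. Passing to $R^\Gamma$ divides both numbers by $|\Gamma|$. So above a supersingular value the sum is $(1+1/p)\,d'$.

It remains to compute $d'$, which we do at the ordinary value $\infty$. A point of characteristic zero above $\infty$ which specializes to $Y$ lies on $t=0$. Its nodes are given by the sections $x=y=0$ through the nodes of $Y$ above the node of $X_0$. Their stabilizers therefore have order $e$. By Section 2, $p\mid e$ if and only if $Y$ is bad; this is the Cusp Principle of [BW]. Hence $d'=d^{\rm bad}$. ∎

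**Example 4.2.2** (Raynaud; see [BW, §4.3]). Take $G=A_5$, $p=5$ and four classes of order $3$. Then $d=18$ and $d^{\rm bad}=10$. So $8$ covers have good reduction for ordinary $\bar\lambda_0$, and $6$ for supersingular $\bar\lambda_0$.
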